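# Dissolving Breathers without Dissipation: Topological Mixing for the Discrete NLS Equation on Trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the cubic discrete nonlinear Schrödinger equation, with no damping, noise or small parameter, on the Bethe lattice and on a finite chain whose last site is attached to a tree. These Hamiltonian systems have breathers, and an $\ell^2$-open set of solutions that never decay. We show that every initial condition can be changed by an amount arbitrarily small in $\ell^p$, $p>2$, so that the solution disperses completely. It follows that the flow is topologically mixing on $\ell^p$ and on $c_0$. In particular the quasi-ergodic hypothesis holds: a generic orbit is dense. The proof makes the lattice produce its own dissipation, by arranging weak phonons that absorb frequencies arbitrarily far outside the phonon band.

**Contents.** 1 Introduction · 2 Dispersion, and the response of an empty branch · 3 Dissipation made of phonons · 4 Placing the absorbers · 5 The effect of the absorbers on the mass · 6 Bounds on the time a solution can stay large · 7 Complete decay · 8 Gluing

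## 1 Introduction

We study the equation

$$i\dot u_x=(Au)_x+|u_x|^2u_x,\qquad (Au)_x=\sum_{y\sim x}u_y,\tag{1.1}$$

on an infinite graph $\mathbb G$. The sign of the cubic term is immaterial, since $u_x\mapsto(-1)^{|x|}\bar u_x$ reverses it. Fix an integer $b\ge2$. Let $\mathbb B$ be the rooted tree of finite words in the letters $0,\dots,b-1$, with the empty word $o$ as root. The graph $\mathbb G$ is either

- **(a)** the Bethe lattice, in which every site has $b+1$ neighbors, with any site as root (we then set $n=0$), or
- **(b)** a chain $1,\dots,n$, rooted at $1$, whose site $n$ is joined to the root of a copy of $\mathbb B$.

Eckmann and Wayne [8, 9] considered the finite chain with a damping term at site $n$. They showed that a breather at site 1 decays, extremely slowly. The same obstruction to energy transport appears in oscillator and rotor chains [5, 7, 11]. In these models the damping stands for the rest of a large system. In case (b) we put such a system in its place.

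A lattice, unlike a damper, only carries away frequencies in its phonon band. Indeed, the mass $\|u\|_2^2$ and the energy $\mathcal H=\langle u,Au\rangle+\frac12\|u\|_4^4$ are conserved, and $\|A\|\le2\sqrt b$. Therefore

$$\|u(t)\|_\infty^2\ \ge\ 2\mathcal H/\|u\|_2^2-4\sqrt b\qquad\text{for all }t.\tag{1.2}$$

So large breathers [18], and everything $\ell^2$-close to them, never decay. Do breathers then cut the phase space into regions that cannot communicate? We show that they do not, for any $p>2$.

Let $\mathcal X_p=\ell^p(\mathbb G)$ for $p<\infty$, and $\mathcal X_\infty=c_0(\mathbb G)$. Since $\frac{d}{dt}|u_x|\le(A|u|)_x$, Eq.(1.1) defines a global continuous flow $\Phi_t$ on $\mathcal X_p$. We say that $u\in\ell^2$ *disperses* if

$$\int_0^\infty\|\Phi_tu\|_4^2\,dt<\infty .$$

The solution is then asymptotic in $\ell^2$ to a linear wave, and $\|\Phi_tu\|_p\to0$ for all $p>2$.

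**Theorem 1.1.** *For $2<p\le\infty$, the dispersing initial conditions are dense in $\mathcal X_p$.*

**Theorem 1.2.** *For $2<p\le\infty$, the flow is topologically mixing on $\mathcal X_p$. More precisely, let $u,v\in\mathcal X_p$ and $\varepsilon>0$. For every sufficiently large $T$ there is $u'\in\ell^2$ with*

$$\|u'-u\|_p<\varepsilon,\qquad\|\Phi_Tu'-v\|_p<\varepsilon .$$

Baire's theorem, applied to a countable base of $\mathcal X_p$, gives

**Corollary 1.3.** *For $2<p\le\infty$, the points with a dense forward orbit form a dense $G_\delta$ in $\mathcal X_p$. Every continuous conserved quantity on $\mathcal X_p$ is constant.*

Thus arbitrarily weak radiation can destroy any breather, and can create any pattern of breathers from the vacuum. There are also arbitrarily small data whose amplitude is unbounded in time. On $\mathbb Z$, the growth of bounded solutions is studied in [6].

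**Remark 1.4.** By Eq.(1.2), both theorems fail for $p=2$. Our perturbations have small amplitude but large mass. We do not prove the theorems on $\mathbb Z^d$, because the proof uses branching. We make no claim about ergodicity of Gibbs measures.

**Remark 1.5.** On $\mathbb Z^d$, Weinstein [19] proved orbital stability of ground states in $\ell^2$, and Bambusi [3] proved asymptotic stability of breathers in certain chains. Johansson and Aubry [14] and Johansson [13] found, by formal expansions and numerics, that phonons can make a breather grow or shrink. The lowest-order processes disappear for large breathers [13]. Orbits that transfer energy along prescribed paths were constructed for specially coupled pendula in [10, 15]. Chaos for *linear* semigroups on $\ell^p$ of a tree is studied in [16]. We know of no earlier proof of transitivity for Eq.(1.1) on an infinite graph.

The picture behind the proof is as follows. We know nothing about the localized motion to be destroyed. It may be chaotic, or it may travel. We therefore surround it with dampers and use only the mass balance.

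A damper, which we call an *absorber*, is a branch of the tree into which we send weak incoming waves. Their interaction converts phonons to any frequency in a prescribed range, and the symmetries of the tree cancel the unwanted terms of lower order. The net effect is a force close to $-i\gamma u_x$, the damping of [9]. The waves have to be chosen at time $0$, although they depend on the future of the solution. This is a fixed point problem.

The use of an auxiliary solution to gain control follows Coron's return method [4]. Schauder's theorem is used for nonlinear control in [20], and isolating one multilinear interaction of small waves is a technique from inverse problems [17].

Sec.2 contains linear and small-data estimates. The absorber is built in Sec.3, and the fixed point is found in Sec.4. In Sec.5 we bound the signal received by the absorbers. In Sec.6 we show that this bound forces the solution to be small most of the time. The two theorems are proved in Secs.7 and 8.

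**Notation.** We write $|x|$ for the distance to the root and $x^-$ for the parent of $x$. The *branch* $\mathbb G_x$ consists of $x$ and its descendants. Except at the *special* sites (the root in case (a), the chain in case (b)), $\mathbb G_x$ is a copy of $\mathbb B$, and we write its sites as $x$ followed by a word.

The norm of a scalar function of time in $L^r$ is $|s|_r$, and $[w]_r=\|w\|_{L^r_t\ell^4}$. Throughout, $r\in\{2,\infty\}$. We set $\nu=\sqrt b$, $\langle t\rangle=(1+t^2)^{1/2}$ and $D=i\partial_t$. Functions are extended by zero before a function of $D$ is applied.

## 2 Dispersion, and the response of an empty branch

For $\omega$ outside the band $[-2\nu,2\nu]$, let $\lambda=\lambda(\omega)$ solve $\omega=b\lambda+1/\lambda$ with $|\lambda|<1/\nu$. On the band, take the limit from above. On $\mathbb R$, the function $\lambda$ is continuous and nonzero, and $|\lambda|\le\min(1/\nu,2/|\omega|)$. The kernel of $(\omega-A)^{-1}$ on $\mathbb B$ is

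$$G_\omega(x,y)=\frac{\lambda}{1-\lambda^2}\Bigl(\lambda^{\operatorname{dist}(x,y)}-\lambda^{|x|+|y|+2}\Bigr).\tag{2.1}$$

On the Bethe lattice the second term is absent. For that lattice the next lemma is known [1, 2, 12]. (The preprint of [12] also announces scattering for all $\ell^2$ data, which Eq.(1.2) rules out for our equation.) We include a proof that covers case (b).

**Lemma 2.1.** *On $\mathbb B$ and on $\mathbb G$, for $2<q<\infty$, one has $\|e^{-itA}\|_{q'\to q}\le C_q\langle t\rangle^{-3/2}$.*

*Proof.* Each matrix element of the resolvent is a sum of at most three terms $\lambda^jR(\lambda)$. Here $j\ge\operatorname{dist}(x,y)-n$, and $R$ belongs to a finite list of rational functions without poles in $|\lambda|\le1/\nu$.

In case (b) this follows from the Schur complement formula, provided $\omega-A_n-\lambda\Pi_n$ is invertible. Here $A_n$ is the hopping matrix of the chain and $\Pi_n$ projects on its last site. For real $\lambda$ we have $|\omega|\ge2\nu>2\ge\|A_n+\lambda\Pi_n\|$. For non-real $\lambda$ we have $\operatorname{Im}\omega/\operatorname{Im}\lambda\le0$, so a null vector vanishes at $n$, hence everywhere.

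Write $e^{-itA}$ as a contour integral around the band, with $\lambda=e^{-ik}/\nu$. Its kernel is a constant times $\int_0^{2\pi}e^{-2i\nu t\cos k}\,G\sin k\,dk$. One integration by parts and van der Corput's lemma bound this by $C\langle t\rangle^{-3/2}(1+d)^2b^{-d/2}$, where $d=\operatorname{dist}(x,y)$.

The kernel $1_{\operatorname{dist}=d}$ is at most $\sum_{j\le d}\mathsf P^j(\mathsf P^*)^{d-j}$, where $(\mathsf Pf)_x=f_{x^-}$. Its norm on $\ell^2$ is therefore at most $C(1+d)b^{d/2}$. Its norm from $\ell^1$ to $\ell^\infty$ is $1$. By interpolation, its norm from $\ell^{q'}$ to $\ell^q$ is at most $C(1+d)b^{d/q}$. Now sum over $d$. ∎

Let $\mathcal DF(t)=-i\int_0^te^{-i(t-\tau)A}F(\tau)\,d\tau$. Young's inequality and the $TT^*$ argument give

$$\|\mathcal DF\|_{L^r\ell^q}\le C_q\|F\|_{L^r\ell^{q'}},\quad\|e^{-itA}f\|_{L^2\ell^q}\le C_q\|f\|_2,\quad\|\mathcal DF\|_{L^\infty\ell^2}\le C_q\|F\|_{L^2\ell^{q'}}.\tag{2.2}$$

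Let $C_*$ bound $\int_0^\infty\|e^{-itA}\|_{4/3\to4}\,dt$ on both $\mathbb B$ and $\mathbb G$.

A branch sees the rest of the lattice only through the value $s(t)$ at the parent of its root. We call $s$ its *input*. On $\mathbb B$ the equation is

$$i\dot w=Aw+|w|^2w+s\,\delta_o .\tag{2.3}$$

Equivalently, $w=f+\mathcal D(|w|^2w)$ with $f=e^{-itA}w(0)+\mathcal D(s\delta_o)$. By Eq.(2.2) there is $\alpha_0>0$ such that, if $[f]_\infty\le2C_*\alpha_0$, iteration gives a geometrically convergent series

$$w=\sum_{k\text{ odd}}\mathcal W_k(f,\dots,f),\qquad[\mathcal W_k(f_1,\dots,f_k)]_r\le C^k[f_i]_r\prod_{j\ne i}[f_j]_\infty\quad\text{for each }i.\tag{2.4}$$

Here $\mathcal W_k$ is the usual sum over ternary diagrams with $k$ leaves. We take $\alpha_0$ so small that also $C_*[w]_\infty^2\le\frac12$ and

$$[w-w']_r\le2[f-f']_r .\tag{2.5}$$

The branch is *empty* if $w(0)=0$. Then $w_x$ depends only on $|x|$. We write $w_x=S_{|x|+1}$ and $S_0=s$. Let $|s|_\infty\le\alpha_0$. Since $S_j$ is the value at $b^{j-1}$ sites,

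$$|S_j|_r\le Cb^{-j/4}|s|_r .\tag{2.6}$$

Each $S_j$ is itself the input of an empty branch. So for large $j$ and $j'\ge j$, with norms on $\mathbb R$,

$$|S_{j+1}-\lambda(D)S_j|_2\le Cb^{-j/2}|S_j|_2,\qquad|S_{j'}|_2\le C|S_j|_2 .\tag{2.7}$$

An empty branch acts as a low-pass filter:

**Lemma 2.2.** *Let $\Lambda\ge2^{12}$, $L\ge L_0(\Lambda)$, $s\in L^2$ and $|s|_\infty\le\alpha_0$. Then either $|S_L|_2\le\Lambda^{-L/5}|s|_2$, or for all $j\ge L$,*

$$|S_{j+1}|_2\ge\Lambda^{-1/2}|S_j|_2,\qquad|1_{|D|>\Lambda}S_{j+1}|_2\le\tfrac1{20}|S_{j+1}|_2 .\tag{2.8}$$

*Proof.* We may assume $S_L\ne0$. Let $q_j=|S_{j+1}|_2/|S_j|_2$. From $|\lambda(D)S_j|_2^2\le|S_j|_2|\lambda(D)^2S_j|_2$ and Eq.(2.7) we get

$$q_jq_{j+1}\ge q_j^2-Cb^{-j/2}.$$

Suppose $q_j\ge2\Lambda^{-1/2}$ for one $j\in[L/2,L]$. Then all later ratios are at least $\Lambda^{-1/2}$. By Eq.(2.7), the part of $S_{j+1}$ above frequency $\Lambda$ has norm at most $3\Lambda^{-1}|S_j|_2$. This gives Eq.(2.8).

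Otherwise $|S_L|_2\le C(2\Lambda^{-1/2})^{\lfloor L/2\rfloor}|s|_2\le\Lambda^{-L/5}|s|_2$. ∎

## 3 Dissipation made of phonons

In this section we find initial data on a branch which exert a prescribed force on the parent of its root. Constants may depend on $\Lambda$.

**Proposition 3.1.** *Let $\Lambda\ge1$ and $\mu=\lceil\Lambda\rceil$. Let $a>0$ be small and $T'$ be large, depending on $\Lambda$, and let $T\ge4T'$. Set*

$$I=[2T',T-T'],\qquad\mathcal B=\{g\in C(I):|g|_\infty\le a^{4\mu}\}.$$

*There is a continuous map $F:[0,1]\times\mathcal B\to\ell^2(\mathbb B)$, with relatively compact range and $F(0,g)=0$, such that*

$$\|F(\chi,g)\|_p\le C_{p,N}\,T'^{-N}\qquad\text{for all }p>2\text{ and all }N.\tag{3.1}$$

*Moreover, let $w$ solve Eq.(2.3) on $[0,\tau]$, $\tau\ge T$, with $w(0)=F(\chi,g)$ and $|s|_\infty\le\alpha_0$. Put $e=w_o-S_1$ and $\gamma=a\chi^{2\mu+1}$. Then Eq.(2.4) applies, $[w]_\infty\le C(a+|s|_\infty)$, and*

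$$|e|_r\le Ca\,(|g|_r+|s|_r),\tag{3.2}$$

$$|e+i\gamma g|_2\le\gamma\Bigl(\tfrac1{20}|g|_2+|1_{|D|>\Lambda}\,g|_2\Bigr)+Ca^2(|g|_2+|s|_2).\tag{3.3}$$

*Proof.* **Incoming waves.** Let $h=\vartheta(D)h_0$, where $\vartheta\in C_c^\infty(-2\nu,2\nu)$ and $h_0$ is bounded with compact support. Let $\mathsf U_j$ be the Chebyshev polynomials of the second kind. For a site $q\ne o$, define $W[q,h]$ to be $b^{-j/2}\mathsf U_j(D/2\nu)h$ at depth $j\ge0$ below $q$, and zero elsewhere. The Chebyshev recursion gives $i\dot W=AW-h\delta_{q^-}$, so

$$e^{-itA}W(0)=W+\mathcal D(h\delta_{q^-}).\tag{3.4}$$

In particular $W^*[q,h]=W[q0,h]-W[q1,h]$ solves the free linear equation and vanishes outside two branches.

We have $W=\mathcal K*h_0$, where $\mathcal K(t)$ is continuous with values in $\ell^2$, because its weighted entries are sine coefficients of a smooth function. Integration by parts bounds its entry at depth $j$ by $C_Nb^{-j/2}(1+j)^N\langle t\rangle^{-N}$. Hence

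$$\|\mathcal K(t)\|_p\le C_{p,N}\langle t\rangle^{-N},\qquad p>2.\tag{3.5}$$

**The arrangement.** Choose disjoint proper branches of $\mathbb B$, one for each integer $m$ with $|m|\le\mu$. Branch number $m$ will shift frequencies by $m\nu$. Fix $m$, let $k=|m|$, and let $\pm$ be the sign of $m$.

Consider the sites reached from the root of this branch by words in $\{0,1\}^{4k}$. The cycle $00\to10\to01\to11\to00$, applied to any of the $2k$ consecutive pairs of letters, extends to an automorphism of $\mathbb B$. We can therefore label these sites $v_\zeta$, with $\zeta\in\mathcal Z=\{\pm1,\pm i\}^{2k}$, so that the following holds. For each $\xi\in\mathcal Z$, an automorphism fixing everything outside branch $m$ maps $v_\zeta\mathbf w$ to $v_{\xi\zeta}\mathbf w$, for all $\zeta$ and all words $\mathbf w$.

With a large integer $l$, to be chosen below, set

$$q_{\zeta,j}=v_\zeta\,0^{(k+1-j)l}\,1,\qquad j=0,\dots,k.$$

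Fix $\vartheta\in C_c^\infty(-2\nu,2\nu)$ equal to $1$ on $[-\nu,\nu]$, and let $\pi_\omega=\vartheta(D)(1_{[T',T]}e^{-i\omega t})$. The *pumps* are

$$P_{2j-1}=\sum_\zeta\zeta_{2j-1}W^*[q_{\zeta,j},\pi_{\pm\nu}],\qquad P_{2j}=\sum_\zeta\zeta_{2j}W^*[q_{\zeta,j},\pi_0],\qquad1\le j\le k.$$

With $\Xi(\zeta)=\prod_j\bar\zeta_{2j-1}\zeta_{2j}$, the *probe* is

$$H_m=e^{-itA}\sum_\zeta\Xi(\zeta)\,W[q_{\zeta,0}0,h_m](0),\qquad h_m=-i\gamma(\chi a)^{-2k}\,\vartheta_m(D)\bigl(e^{im\nu t}g\bigr).$$

The filters $\vartheta_m\in C_c^\infty(-\nu,\nu)$ will also be chosen below.

Let $P$ be $\chi a$ times the sum of all the pumps, for all $m$. Let $H=\sum_mH_m$ and $F=P(0)+H(0)$. Since $\gamma(\chi a)^{-2k}$ contains a positive power of $\chi$, the map $F$ is continuous and vanishes at $\chi=0$. Compactness follows from the continuity of $\mathcal K$. Eq.(3.5) gives Eq.(3.1), and also

$$[P]_\infty\le C\chi a,\qquad[H]_r\le Ca^{1-2\mu}|g|_r,\qquad[H]_\infty\le Ca^{1+2\mu}.$$

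So Eq.(2.4) applies, and the bound on $[w]_\infty$ follows.

**Cancellations.** Insert $f=\sigma+P+H$, with $\sigma=\mathcal D(s\delta_o)$, into Eq.(2.4) and evaluate at $o$. The terms containing only $\sigma$ add up to $S_1$.

Exchanging the two branches of every $W^*$ is an automorphism. It changes the sign of $P$ and fixes $\sigma$ and $H$. So only terms with an even number of factors $P$ survive. Since the total degree is odd, no surviving term consists of $P$ alone.

The remaining terms without $H$ are thus $O(a^2|s|_r)$ in $L^r$. The terms containing $H$ and also $\sigma$ or a second $H$ are bounded by

$$C[H]_\infty([H]_r+|s|_r)\le Ca^2(|g|_r+|s|_r).$$

We are left with the terms made of one $H_m$ and pumps. Replace $P_i$ by $c_iP_i$ and $H_m$ by $c_0H_m$. By symmetry, $w_o$ is invariant under $c_i\mapsto\xi_ic_i$, $c_0\mapsto\Xi(\xi)c_0$. A surviving term therefore contains each of the $2k$ pumps of branch $m$.

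The invariant monomials with exactly $2k$ pumps are $c_0\prod_jc_{2j-1}\bar c_{2j}$ and its conjugate. The conjugate does not occur, because every diagram has one more unconjugated than conjugated leaf. The terms with more pumps are $O(a^2\gamma|g|_r)$.

No three of $P_1,\dots,P_{2k}$ overlap, and two overlap only if they are $P_{2j-1}$ and $P_{2j}$. So in a diagram for our monomial, each vertex joins the line coming from $H_m$ to such a pair. Exactly one member of the pair is conjugated, so that line is never conjugated. With $B_j=2P_{2j-1}\bar P_{2j}$, the surviving term is

$$e_m=(\chi a)^{2k}\sum_{\varpi}\bigl(\mathcal DB_{\varpi(k)}\cdots\mathcal DB_{\varpi(1)}H_m\bigr)_o,\tag{3.6}$$

where $\varpi$ runs over the permutations of $1,\dots,k$. Clearly $|e_m|_r\le C\gamma|g|_r$. This proves Eq.(3.2), and

$$\Bigl|e-\sum_me_m\Bigr|_2\le Ca^2(|g|_2+|s|_2).\tag{3.7}$$

**The surviving term.** In Eq.(3.6) only the second term of Eq.(3.4) contributes to $H_m$. So $e_m(t)$ is an integral over times $t_{-1}\in I$ and $0\le t_0\le\dots\le t_k\le t_{k+1}=t$. By Lemma 2.1 and Hölder's inequality, the integrand is at most

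$$C\gamma|g(t_{-1})|\prod_{j=0}^{k+1}\langle t_j-t_{j-1}\rangle^{-3/2}.$$

Replace $1_{[T',T]}$ by $1$ in the pumps, and drop the restriction $t_0\ge0$. Where all increments are at most $T'/(2k+2)$, this only changes each $B_j$ by $O(1/T')$ in $\ell^2$. By Young's inequality, the total change of $e_m$ is $O(\gamma T'^{-1/2}|g|_2)$ in $L^2$.

The new expression is $(\chi a)^{2k}e^{-im\nu t}\mathcal A_m(D)h_m$, with a symbol $\mathcal A_m$ which we now compute. Let $\omega_j=\omega\pm j\nu$. A wave of frequency $\omega_{j-1}$ entering a pumped pair of branches is multiplied by $\lambda(\omega_{j-1})$ at each step. The wave of frequency $\omega_j$ created there is multiplied by $\lambda(\omega_j)$ at each step on its way out. Summing over the two branches gives the factor

$$\beta_j=4\sum_{d\ge0}\bigl(\lambda(\omega_{j-1})\lambda(\omega_j)\bigr)^{d+1}\mathsf U_d(\pm\tfrac12)\mathsf U_d(0).$$

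These Chebyshev values have modulus at most $1$, and $\mathsf U_d(0)=0$ for odd $d$. Since $|\lambda|^2\le\frac12$, the term $d=0$ dominates and $\beta_j\ne0$. We obtain

$$\mathcal A_m(\omega)=\beta_1\cdots\beta_k\sum(\text{phase})\;G_{\omega_0}(x_0,x_1)\,G_{\omega_1}(x_1,x_2)\cdots G_{\omega_k}(x_k,o).$$

Here $x_0$ is one of the $q_{\zeta,0}$, and $x_1,\dots,x_k$ are sites $q_{\zeta',j}$, with arbitrary labels $\zeta'$, using each $j\ge1$ once.

The paths $x_j=q_{\zeta,j}$ with a single $\zeta$ have phase $1$ and equal nonzero values. Each of their steps is as short as possible. Every other path has a step which is longer by at least $l$. By Eq.(2.1), $|G_\omega(x,y)|$ is within a factor $3$ of $|\lambda|^{\operatorname{dist}(x,y)+1}$. So the other paths have relative size $O(b^{-l/2})$, and their number does not depend on $l$. We fix $l$ so large that each $\mathcal A_m$ has no zero on $[-\nu,\nu]$.

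Finally, let $\psi(\omega)=(1-|\omega|/\nu)_+$. The function $\Psi=\sum_m\psi(\cdot-m\nu)$ lies between $0$ and $1$ and equals $1$ on $[-\Lambda,\Lambda]$. Since $\mathcal A_m$ is continuous, we can choose $\vartheta_m$ with $\sum_m\sup|\mathcal A_m\vartheta_m-\psi|\le\frac1{40}$. For large $T'$ we get

$$\Bigl|\sum_me_m+i\gamma\Psi(D)g\Bigr|_2\le\tfrac1{20}\gamma|g|_2 .$$

Together with Eq.(3.7), this proves Eq.(3.3). ∎

## 4 Placing the absorbers

We begin the proof of Theorem 1.1. It suffices to take $p<\infty$ and to approximate a finitely supported $u$ which is nonzero at every special site.

Let $M_0=\sqrt3\|u\|_2$ and $M=1+(b+1)M_0+M_0^3$. Fix $\alpha>0$ with

$$2\alpha\le\alpha_0,\qquad\alpha\le\min_{u_x\ne0}|u_x|,\qquad C_*\alpha^2\le\tfrac14,\qquad C_*(\alpha M_0)^{3/2}\le\tfrac\alpha4 .\tag{4.1}$$

Let $K_1=K_1(\alpha,M)$ be the constant of Proposition 6.1, whose proof is independent of this section. Put $\Lambda=\max(2^{12},b,K_1^{10})$ and $\mu=\lceil\Lambda\rceil$. The only remaining parameter is a large integer $L$, and we set

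$$T=\Lambda^{L/5},\qquad a=b^{-L/(20\mu)},\qquad T'=a^{-1/2}.$$

In Secs.4, 5 and 7, constants are independent of $L$, and $o(1)$ refers to $L\to\infty$.

An absorber must sit in a branch where the solution stays small, and it must be switched on continuously. A partly switched absorber may inject mass, through the last term of Eq.(3.3). The following rule always puts a fully switched one next to it.

Given $\varphi\in\ell^2(\mathbb G)$, let $U(t)=\Phi_t(u+\varphi)$ and

$$Q(y)=\max_{0\le t\le T}\ \max_{x\in\mathbb G_y}|U_x(t)| .$$

Set $\kappa(y)=0$ if $\mathbb G_y$ meets the support of $u$. Otherwise let $\kappa(y)$ be $1$ if $Q(y)\le\alpha(2-2^{-|y|})$, $0$ if $Q(y)\ge\alpha(2-2^{-|y|-1})$, and affine in $Q(y)$ in between. Since the thresholds increase with depth,

$$\kappa(y)>0\quad\Longrightarrow\quad\kappa=1\text{ at all children of }y.\tag{4.2}$$

Let $R=\lceil T^3\rceil$. Define $\chi(y)=\kappa(y)(1-\kappa(y^{--}))$ for $|y|\le2R$, and $\chi(y)=0$ otherwise. A missing grandparent has $\kappa=0$. For non-special $y$, put

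$$L(y)=L+(|y|-R)_+,\qquad z(y)=y\,0^{L(y)+1}\,1,\qquad s_y=U_{z(y)^-}.$$

Let $g_y\in\mathcal B$ be the restriction of $s_y$ to $I$, projected radially onto the disc of radius $a^{4\mu}=b^{-L/5}$.

Place $F(\chi(y),g_y)$ on the branch $\mathbb G_{z(y)}$, and sum over $y$. This defines a continuous map from $\ell^2$ to itself with relatively compact range. By Schauder's theorem it has a fixed point. *From now on $\varphi$ is this fixed point.*

The *core* $\mathcal C=\{\kappa=0\}$ is finite and contains the ancestors of its elements. Let $\partial\mathcal C$ be the set of sites outside $\mathcal C$ whose parent is in $\mathcal C$. The *height* $\operatorname{ht}(x)$ is the depth of $x$ below $\partial\mathcal C$, with $\operatorname{ht}=-1$ on $\mathcal C$.

Call $y$ *active* if $\chi(y)>0$, and then call $\mathbb G_{z(y)}$ an *absorber*. By Eq.(4.2), active sites have height $0$, $1$ or $2$. The absorbers are disjoint. Indeed, if $y'$ is an active descendant of an active site $y$, then the letter at position $L(y)+2$ after $y$ is $1$ in $z(y)$ and $0$ in $z(y')$.

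Let $V$ equal $U$ outside the absorbers. On $\mathbb G_{z(y)}$, let $V$ be the solution for an empty branch with input $s_y$. With $e_y=U_{z(y)}-V_{z(y)}$, we have for all $t\ge0$

$$i\dot V=AV+|V|^2V+\sum_{y\text{ active}}e_y\,\delta_{z(y)^-},\qquad V(0)=u.\tag{4.3}$$

## 5 The effect of the absorbers on the mass

We next show that Eq.(4.3) is a damped equation: $e_y$ is close to $-i\gamma_ys_y$, where $\gamma_y=a\chi(y)^{2\mu+1}$.

Fix $x\in\partial\mathcal C$, and let $y$ run over the boundedly many active sites in $\mathbb G_x$. On $[0,T]$ we have $|U|\le2\alpha$ on $\mathbb G_x$, so Proposition 3.1 applies to each of their absorbers. Let $S_j$ be the response of an empty branch to the input $s=1_{[0,T]}U_x$. Let $S$ be the function on $\mathbb G_x\setminus\{x\}$ equal to $S_j$ at height $j$. The site $z(y)^-$ has height $j(y)\in[L(x)+1,L(x)+5]$. Norms of $S_j$ and $g_y$ are taken on $\mathbb R$, and the others on $[0,T]$.

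By Eq.(3.2), $|e_y|_r\le Ca|s_y|_r$. By Eq.(2.5), $[V-S]_r\le Ca\sum_y|s_y|_r$. Hence

$$\sum_y|s_y|_r\le C\sum_y|S_{j(y)}|_r .$$

For $r=\infty$, Eq.(2.6) gives $|s_y|_\infty\le Cb^{-L/4}$. So the projection in the definition of $g_y$ has no effect, $g_y=1_Is_y$, and on $[0,T]$

$$|V|=o(1)\text{ at heights}\ge L,\qquad|U|=o(1)\text{ in the absorbers}.\tag{5.1}$$

For $r=2$, put $X_x=|S_{L(x)}|_2$. By Eqs.(2.7) and (2.2),

$$|s_y|_2\le CX_x,\qquad|e_y|_2+[V-S]_2+\|V-S\|_{L^\infty\ell^2}\le CaX_x .\tag{5.2}$$

The ends of the time interval produce errors, which we measure by

$$J_x^2=T^{-2}|s|_2^2+\|V(T)\|_{\ell^2(\mathbb G_x)}^2+\int_{[0,T]\setminus I}\|V\|_{\ell^2(\mathbb G_x)}^2\,dt .$$

After time $T$, the field $S$ is small and has no input. By Eq.(2.2), its norm in $L^2([T,\infty);\ell^4)$ is at most $C\|S(T)\|_2\le C(J_x+aX_x)$. Therefore

$$|g_y-S_{j(y)}|_2+|g_y-s_y|_2\le C(J_x+aX_x).\tag{5.3}$$

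**Lemma 5.1.** *Let $\Gamma_x=\sum_y\gamma_y|s_y|_2^2$. Then*

$$aX_x^2\le C(\Gamma_x+aJ_x^2),\qquad\sum_y|s_y|_2\,|e_y+i\gamma_ys_y|_2\le\tfrac12\Gamma_x+CaJ_x^2 .$$

*Proof.* If $X_x\le J_x$, both bounds follow from Eq.(5.2). This covers the first alternative of Lemma 2.2, applied with $L(x)$ in place of $L$. By Eq.(2.6), it also covers $|x|\ge2R$.

In the remaining case Eq.(2.8) holds, and a child $y$ of $x$ has $\chi(y)=1$ and $\gamma_y=a$. Since $|S_{j(y)}|_2\ge\Lambda^{-5/2}X_x$, Eq.(5.3) gives the first bound. For every active $y$, Eqs.(3.3), (2.8) and (5.3) give

$$|e_y+i\gamma_ys_y|_2\le\tfrac1{10}\gamma_y|s_y|_2+Ca(J_x+aX_x).$$

The sum in the second bound is thus at most $\frac1{10}\Gamma_x+CaX_x(J_x+aX_x)$. We conclude by the first bound and Young's inequality. ∎

Call a site $x$ *loud* if $|V_x(t)|\ge\alpha$ for some $t\in[0,T]$. By Eqs.(4.1) and (5.1), $\mathbb G_x$ contains a loud site for every $x\in\mathcal C$.

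**Proposition 5.2.** *For large $L$, we have $\|V\|_2\le M_0$ and $\|\dot V\|_\infty\le M$ on $[0,T]$. There are at most $T^4$ active sites, and*

$$\sum_{x\in\partial\mathcal C}X_x^2\le\frac Ca,\qquad\sum_{\operatorname{ht}(x)\in\{L,L+1\}}|V_x|_2^2\le b^{2L}.\tag{5.4}$$

*Proof.* Let $\rho_x=\exp(|x|/T^2)$ on $\mathcal C\cup\partial\mathcal C$, and let $\rho$ be constant on $\mathbb G_x$ for each $x\in\partial\mathcal C$. Put $\mathcal M(t)=\sum\rho_x|V_x|^2$, and let $\overline{\mathcal M}$ be its maximum on $[0,T]$. The hopping term contributes at most $CT^{-2}\mathcal M$ to $\dot{\mathcal M}$. Moreover

$$a\sum_{x\in\partial\mathcal C}\rho_xJ_x^2\le CaT'\,\overline{\mathcal M}=o(1)\overline{\mathcal M}.$$

Eq.(4.3) and Lemma 5.1 now give, for $t\le T$,

$$\mathcal M(t)\le\mathcal M(0)-2\sum_{y\text{ active}}\rho_y\gamma_y\int_0^t|s_y|^2+\sum_{x\in\partial\mathcal C}\rho_x\Gamma_x+o(1)\overline{\mathcal M}.$$

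Taking $t=T$, we find $\sum\rho_x\Gamma_x\le\mathcal M(0)+o(1)\overline{\mathcal M}$. Hence $\overline{\mathcal M}\le(2+o(1))\mathcal M(0)\le M_0^2$. The bound on $\dot V$ follows from Eq.(4.3), and the first part of Eq.(5.4) from Lemma 5.1.

For $x\in\mathcal C$, a loud site in $\mathbb G_x$ gives $\alpha^2\rho_x\le M_0^2$, so $|x|\le CT^2$. In particular $L(x)=L$ on $\partial\mathcal C$. By Eq.(5.2), the second sum in Eq.(5.4) is then at most $Cb^L/a\le b^{2L}$.

Since $\dot V$ is bounded, each loud site contributes a fixed positive amount to $\int_0^T\|V\|_2^2\,dt$. So there are at most $CT$ loud sites, and $|\mathcal C|\le CT^3$. This bounds the number of active sites. ∎

## 6 Bounds on the time a solution can stay large

We now show that a solution cannot hide from the absorbers. The proof loses only a constant factor per generation, whatever the dynamics in the core. Constants in this section depend only on $\mathbb G$, $M$ and $\alpha$.

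**Proposition 6.1.** *For $\alpha,M>0$ there is $K_1$ with the following property. Let $L,T\ge1$, and let $\|V\|_2\le M$ and $\|\dot V\|_\infty\le M$ on $[0,T]$. Let $\mathcal C$ be a finite set which contains the special sites and the ancestors of its elements. Define heights and loud sites as above, and assume that*

1. *$\mathbb G_x$ contains a loud site for each $x\in\mathcal C$, and all loud sites have height less than $L$;*
2. *$V$ satisfies Eq.(1.1) at all sites of height at most $L$;*
3. *the second bound of Eq.(5.4) holds.*

*Then $\mathcal T=\{t\in[0,T]:\|V(t)\|_\infty\ge\alpha\}$ has measure at most $K_1^L$.*

Call the sites of height $L$ and $L+1$ *terminal*. We need

**Lemma 6.2.** *There are constants $\theta,C,c>0$ for which the following holds. Let $|V_{x_0}(t_0)|\ge\alpha$, and let $y$ be a child of $x_0$ whose branch contains at most $N$ loud sites. Put $k_0=L+n+3+\log_2(1+N)$. If $\tau=\min(t_0,T-t_0)\ge C\theta^{k_0}$, then some terminal site $x\in\mathbb G_y$ satisfies*

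$$\int_0^T\langle t-t_0\rangle^{-2}|V_x(t)|^2\,dt\ge c\,\theta^{-3k_0}.\tag{6.1}$$

We first show how the proposition follows.

*Proof of Proposition 6.1.* Let $N$ be the number of loud sites. Let $N'$ count those which have a child whose branch contains no loud site. Apart from at most $n$ sites of the chain, each of the others has loud sites below at least two children. Such sites are fewer than the loud sites without loud descendants. So $N\le2N'+n$.

Apply Lemma 6.2 with $k_0=L+n+3$. By the bounds on $V$ and $\dot V$, at most $C\theta^{k_0}$ sites reach the level $\alpha$ at times too close to $0$ or $T$ for the lemma. Each of the remaining sites counted by $N'$ gives a terminal site satisfying Eq.(6.1), and these lie in disjoint branches. By assumption 3, $N\le C\theta^{3L}b^{2L}$.

We can therefore use Lemma 6.2 for every $t_0\in\mathcal T$, with one value $k_0\le CL$, except on a set of measure $C\theta^{k_0}$. Sum Eq.(6.1) over the terminal sites and integrate over $t_0$. This gives $|\mathcal T|\le C\theta^{k_0}+C\theta^{3k_0}b^{2L}\le K_1^L$. ∎

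*Proof of Lemma 6.2.* Let $\mathcal R$ consist of $x_0$ and the sites of $\mathbb G_y$ of height at most $L+1$. Put $x_0^+=y$. For every other $x$, let $x^+$ be a child whose branch has the fewest loud sites. Let $k(x)$ count the steps of the form $x'\to x'^+$ on the path from $x_0$ to $x$.

Except for the first step and the steps along the chain, each such step at least halves the number of loud sites in the branch. This number stays positive in $\mathcal C$. At most $L+2$ steps end outside $\mathcal C$. Hence $k(x)\le k_0$ on $\mathcal R$.

Fix $\phi$ with $\int\phi=1$ and $\hat\phi\in C_c^\infty(-\frac12,\frac12)$. Then $|\phi^{(j)}(t)|\le C\langle t\rangle^{-10}$, uniformly in $j\ge0$. Let $\phi_K(t)=K\phi(Kt)$, with $K\ge1$ to be chosen. Extend $V$ by zero, and set

$$\sigma_x=\sup_t\frac{|V_x(t)|}{\langle t-t_0\rangle},\qquad d_x=\sup_{j\ge0}\ \sup_t\frac{|\partial_t^j(\phi_K*V_x)(t)|}{K^j\langle t-t_0\rangle^3}.$$

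Until $K$ is chosen, constants do not depend on $K$ or $\alpha$. At all sites $d_x+\sigma_x^3\le C\sigma_x$. For non-terminal $x\in\mathcal R$ we claim that

$$\sigma_x^3\le Cd_x+CK^{-3}\max_{\operatorname{dist}(x',x)\le1}\sigma_{x'}^3+C\tau^{-3},\tag{6.2}$$

$$d_x\le Kd_{x^+}+\sum_{z^-=x^+}d_z+C\sigma_{x^+}^3+CK\tau^{-3}.\tag{6.3}$$

For Eq.(6.2), write $V_x=\phi_K*V_x+\eta(K\cdot)*\dot V_x$, where $\eta=1_{t>0}-\int_{-\infty}^t\phi$ decays rapidly. The first term is bounded, so its weighted cube is at most $Cd_x$. In the second term, use Eq.(1.1) at $x$; the convolution gains a factor $1/K$.

For Eq.(6.3), solve Eq.(1.1) at the site $x^+$ for $V_x$, and apply $K^{-j}\partial_t^j\phi_K*$. In both cases the last term comes from the jumps of $V$ at $0$ and $T$.

Let $\theta=K^2$, and define

$$\Sigma=\max_{\mathcal R}\theta^{k(x)}\sigma_x^3,\qquad\Delta=\max_{\mathcal R}\theta^{k(x)}d_x,\qquad E=\theta^{k_0}\Bigl(\tau^{-1}+\max_{x\in\mathcal R\text{ terminal}}\sigma_x\Bigr).$$

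The function $k$ changes by at most $1$ along an edge. It is at least $k(x)+1$ at $x^+$ and at the children of $x^+$. The neighbors of $x_0$ outside $\mathcal R$ have $\sigma\le M$. So Eqs.(6.2) and (6.3) give

$$\Sigma\le C\Delta+CK^{-1}\Sigma+CK^{-3}+CE,\qquad\Delta\le CK^{-1}\Delta+CK^{-2}\Sigma+CKE .$$

For large $K$ this implies $\Sigma\le CK^{-3}+CKE$. But $\Sigma\ge\sigma_{x_0}^3\ge\alpha^3$. Fixing $K$ large enough, we get $E\ge c$.

By the assumption on $\tau$, some terminal site has $\sigma_x\ge c\theta^{-k_0}$. Since $\langle t-t_0\rangle^{-1}V_x$ has bounded derivative on $[0,T]$, the integral in Eq.(6.1) is at least $c\sigma_x^3$. ∎

## 7 Complete decay

*Proof of Theorem 1.1.* The time $T$ is a fixed power of $T'$, and there are at most $T^4$ absorbers. So Eq.(3.1) gives $\|\varphi\|_p=o(1)$. It remains to show that $u+\varphi$ disperses.

By Sec.5, Proposition 6.1 applies to $V$ and gives $|\mathcal T|\le K_1^L\le T^{1/2}$. By averaging, there is $t_1\in[T/2,T]$ with

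$$\int_{\mathcal T}\langle t_1-t\rangle^{-3/2}\,dt=o(1).$$

Fix $q\in(2,4]$, independent of $L$, with $T^{4(1/2-1/q)}\le a^{-1/4}$. On the set of sites $z(y)^-$, $y$ active, we then have

$$\|\cdot\|_{q'}\le a^{-1/4}\|\cdot\|_2,\qquad\|\cdot\|_2\le a^{-1/4}\|\cdot\|_q .$$

Let $\mathcal E(\tau)$ be the norm in $L^2([0,\tau];\ell^{q'})$ of the forcing in Eq.(4.3). By Eqs.(5.2) and (5.4), $\mathcal E(T)\le Ca^{1/4}$.

For $t\in[0,T]\setminus\mathcal T$ we have $\|V\|_4^3\le(\alpha M_0)^{3/2}$. Duhamel's formula, Lemma 2.1 and Eq.(4.1) give $\|V(t_1)\|_4\le\alpha/4+o(1)$, and for $t\ge t_1$

$$\|V(t)\|_4\le\frac\alpha4+o(1)+C_*\sup_{[t_1,t]}\|V\|_4^3+C\mathcal E(t).\tag{7.1}$$

Suppose that $\|V\|_4\le\alpha$ on $[t_1,\tau]$. We claim that $\mathcal E(\tau)\le Ca^{1/4}$. Only $\tau>T$ needs proof. Apply Eq.(2.2) on $[T,\tau]$, first to the norm in $L^2\ell^4$, using $C_*\alpha^2\le\frac14$, and then to the norm in $L^2\ell^q$. This gives

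$$\|V\|_{L^2([T,\tau];\ell^q)}\le C(1+\mathcal E(\tau)).\tag{7.2}$$

All inputs $s_y$ are bounded by $2\alpha$ on $[0,\tau]$, so Eq.(3.2) holds there. With Eqs.(5.2), (5.4) and (7.2), it gives

$$\mathcal E(\tau)\le Ca^{3/4}\bigl(a^{-1/2}+a^{-1/4}(1+\mathcal E(\tau))\bigr).$$

This proves the claim.

Now Eq.(7.1) gives $\|V\|_4\le\alpha/2+o(1)$ on $[t_1,\tau]$. By continuity, the bound $\|V\|_4\le\alpha$ holds for all $t\ge t_1$. By Eq.(7.2), $V\in L^2([0,\infty);\ell^4)$.

Outside the absorbers $U=V$. In each of the finitely many absorbers, Eqs.(2.5) and (2.2) give $[U]_2\le C(\|\varphi\|_2+|s_y|_2)<\infty$ on $[0,\infty)$. So $u+\varphi$ disperses. ∎

## 8 Gluing

To go from $u$ to $v$, we dissolve $u$, wait, and run the dissolution of $v$ backwards.

*Proof of Theorem 1.2.* By Theorem 1.1 and the symmetry $u(t)\mapsto\bar u(-t)$, there are $\ell^2$ solutions $U$ and $W$ with

$$\|U(0)-u\|_p<\tfrac\varepsilon2,\quad\|W(0)-v\|_p<\tfrac\varepsilon2,\quad U\in L^2([0,\infty);\ell^4),\quad W\in L^2((-\infty,0];\ell^4).$$

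On $[0,T]$, let $Z(t)=U(t)+W(t-T)$. It solves Eq.(1.1) up to an error whose norm $\epsilon_T$ in $L^1\ell^2$ satisfies

$$\epsilon_T\le C\int_0^T\|U(t)\|_4\|W(t-T)\|_4\,dt\longrightarrow0\qquad(T\to\infty),$$

since a convolution of two $L^2$ functions vanishes at infinity.

Let $Y=\Phi_tZ(0)-Z$. Apart from this error, $i\dot Y-AY$ has $\ell^2$ norm at most $C(\|Z\|_4^2+\|Y\|_4^2)\|Y\|_2$. The norm $[Z]_2$ is bounded independently of $T$. As long as $[Y]_2\le1$, Gronwall's lemma gives $\|Y\|_2\le C\epsilon_T$, and then Eq.(2.2) gives $[Y]_2\le C\epsilon_T$. For large $T$, these bounds therefore hold on all of $[0,T]$.

Take $u'=Z(0)=U(0)+W(-T)$. Then $\Phi_Tu'=W(0)+U(T)+Y(T)$. The terms $W(-T)$, $U(T)$ and $Y(T)$ tend to zero in $\ell^p$, which proves the theorem. ∎
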